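\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{Tree approximation by running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kerr's theorem that a geodesic space which is quasi-isometric to a simplicial tree admits a $(1,C)$-quasi-isometry to a simplicial tree. Like Berger and Seymour, we change the edge lengths of the given tree. We read the new lengths off from the running maximum of the distance to a basepoint, so that no decomposition or quotient of the space is needed. As consequences, we recover the countable and locally finite versions of the theorem, and uniform tree approximation in quasi-trees.
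\end{abstract}

\section{Introduction}

Geodesic metric spaces that admit a quasi-isometry to a simplicial tree are known as \emph{quasi-trees}. They occur throughout geometric group theory, in large part because of the actions constructed by Bestvina, Bromberg, and Fujiwara \cite{BBF}. The definition allows distances to be distorted by a multiplicative factor, but Kerr showed that this factor disappears once the tree is chosen correctly \cite[Theorem~1.3]{Kerr}. Our aim is to give a simpler proof of this result.

\begin{thm}[Theorem~\ref{Main}]
\label{IntroMain}
Let $X$ be a geodesic metric space. Then $X$ is a quasi-tree if and only if there exist a simplicial tree $\Gamma$, a constant $C'\geqslant 0$, and a $(1,C')$-quasi-isometry $X\to\Gamma$.
\end{thm}

We know of three earlier approaches. Kerr extends a construction of Gromov \cite{Gromov} to define a pseudometric on $X$ from chains of Gromov products. She proves that the quotient is an $\mathbb{R}$-tree, bounds the error using hyperbolicity and Manning's bottleneck criterion \cite{Manning05}, and then approximates the $\mathbb{R}$-tree by a simplicial one.

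The other two approaches concern graphs, to which the general case can be reduced. Chepoi, Dragan, Newman, Rabinovich, and Vax\`es had already obtained the additive approximation for finite graphs \cite[Corollary~4]{CDNRV}. They use the layering partition of \cite{BCD,CD}, which splits each sphere about a basepoint into clusters. One shows that the clusters form a tree, that the error is controlled by their diameters, and that these diameters are bounded. Georgakopoulos and Papasoglu gave a proof with a different partition of the spheres \cite[Section~3]{GP}, and Papasoglu and Swenson recently used layering partitions to prove the analogous theorem for cacti \cite{PS}.

The proof closest to ours is that of Berger and Seymour \cite[4.1 and 4.2]{BS}. They turn the quasi-isometry into a tree-decomposition with bags of bounded diameter, and select from each bag a vertex nearest to a basepoint. As bags separate the graph, the distances from the basepoint to these vertices give a monotone height function on the tree. Its increments serve as edge lengths. They then compare distances by following geodesics through the bags, and prune the tree to obtain coarse surjectivity.

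We take from Berger and Seymour the idea of using the increments of a height function as edge lengths. Our observation is that the height need not be monotone for any geometric reason: we can force it to be so by taking a running maximum. This removes the tree-decomposition and everything attached to it, and leaves the following statement, in which $X$ does not appear.

\begin{prop}[Proposition~\ref{Lengths}]
\label{IntroLengths}
Let $\rho$ be a pseudometric on the vertices of a simplicial tree, such that $\rho(u,w)+\rho(w,v)\leqslant\rho(u,v)+K$ whenever $w$ lies between $u$ and $v$. Then the edges can be given non-negative integer lengths so that the resulting distance differs from $\rho$ by at most $5K+2$.
\end{prop}

The proof is one definition and a three-line computation. The only other input to Theorem~\ref{IntroMain} is that distances in a quasi-tree satisfy the hypothesis. This comes from a standard connectedness argument, some form of which is also needed in each of \cite{Kerr,CDNRV,BS}, and which we give in full. We do not use hyperbolicity, the bottleneck criterion, $\mathbb{R}$-trees, or a reduction to graphs, and we form no partition, cover, or quotient of $X$.

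The tree $\Gamma$ is obtained from the original tree by contracting and subdividing edges. Nguyen, Scott, and Seymour noted that, for graphs, this also follows from the proof of Berger and Seymour \cite[Section~1]{NSS}. Here it leads directly to the countable and locally finite versions of the theorem (Corollary~\ref{Classes}).

\textbf{Structure of the paper:} Section 2 fixes the terminology. Section 3 contains the whole proof of Theorem~\ref{IntroMain}. In Section 4, we deduce the versions for special classes of trees, and Kerr's uniform form of Gromov's tree approximation lemma.

\section{Preliminaries}

Simplicial trees carry the path metric in which every edge has length 1. We make no assumption on their cardinality or valence, and metric spaces need not be proper or complete.

\begin{note}
For real numbers $a$ and $b$, we write $a\approx_r b$ if $|a-b|\leqslant r$. The geodesic between two points $u$ and $v$ of a tree is denoted by $[u,v]$. Recall that every path from $u$ to $v$ contains $[u,v]$.
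\end{note}

\begin{defn}
Let $L\geqslant 1$ and $C\geqslant 0$. A map $f:X\to Y$ between metric spaces is an $(L,C)$-\emph{quasi-isometry} if each point of $Y$ is within $C$ of a point of $f(X)$, and all $x,y\in X$ satisfy
\begin{equation*}
\frac{1}{L}d_X(x,y)-C\leqslant d_Y(f(x),f(y))\leqslant Ld_X(x,y)+C.
\end{equation*}
\end{defn}

\begin{rem}
\label{Inverse}
We will use the usual quasi-inverse. Let $\varphi:X\to T$ be an $(L,C_0)$-quasi-isometry to a simplicial tree with vertex set $V$. For each $v\in V$, pick $g(v)\in X$ with $d_T(\varphi(g(v)),v)\leqslant C_0$. By the triangle inequality, $g:V\to X$ is an $(L,C)$-quasi-isometry with $C=L(3C_0+1)$.
\end{rem}

\begin{defn}
Let $T$ be a simplicial tree with vertex set $V$, and let $K\geqslant 0$. A pseudometric $\rho$ on $V$ is \emph{$K$-additive} if all $u,v,w\in V$ with $w\in[u,v]$ satisfy
\begin{equation*}
\rho(u,w)+\rho(w,v)\leqslant\rho(u,v)+K.
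\end{equation*}
By the triangle inequality, this is the same as $\rho(u,w)+\rho(w,v)\approx_K\rho(u,v)$.
\end{defn}

\begin{note}
If $\ell$ assigns a non-negative length to each edge of $T$, then $d_\ell(u,v)$ denotes the total length of the edges in $[u,v]$.
\end{note}

\section{Quasi-isometries with trees}

We first check that the metric of a quasi-tree pulls back to a $K$-additive pseudometric. The argument is the familiar one behind the easy direction of the bottleneck criterion \cite{Manning05}; compare \cite[Lemma~3]{CDNRV}.

\begin{lem}
\label{Additive}
Let $(X,d)$ be a geodesic metric space, let $T$ be a simplicial tree with vertex set $V$, and let $g:V\to X$ be an $(L,C)$-quasi-isometry. Then $\rho(u,v)=d(g(u),g(v))$ is $K$-additive, where $K=L^2(3C+1)+4C$.
\end{lem}

\begin{proof}
Let $u,v,w\in V$ with $w\in[u,v]$. Choose points $g(u)=x_0,\ldots,x_n=g(v)$ along a geodesic with $d(x_i,x_{i+1})\leqslant 1$, and vertices $u=v_0,\ldots,v_n=v$ with $d(g(v_i),x_i)\leqslant C$, where $n\geqslant 1$. Then $d_T(v_i,v_{i+1})\leqslant L(3C+1)$. The segments $[v_i,v_{i+1}]$ form a path from $u$ to $v$, so one of them contains $w$. Hence some $v_j$ is within $\frac{1}{2}L(3C+1)$ of $w$, and so $d(x_j,g(w))\leqslant\frac{1}{2}K$. Therefore
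\begin{equation*}
\rho(u,w)+\rho(w,v)\leqslant d(g(u),x_j)+d(x_j,g(v))+K=\rho(u,v)+K.\qedhere
\end{equation*}
\end{proof}

We now choose the new edge lengths.

\begin{prop}
\label{Lengths}
Let $T$ be a simplicial tree with vertex set $V$, and let $\rho$ be a $K$-additive pseudometric on $V$. Then each edge $uv$ can be given an integer length $0\leqslant\ell(uv)\leqslant\lceil\rho(u,v)\rceil$ in such a way that $d_\ell(u,v)\approx_{5K+2}\rho(u,v)$ for all $u,v\in V$.
\end{prop}

\begin{proof}
Fix a root $o\in V$, write $|v|=\rho(o,v)$, and define
\begin{equation*}
h(v)=\max_{w\in V\cap[o,v]}\big\lceil |w|\big\rceil.
\end{equation*}
Each such $w$ has $|w|\leqslant|v|+K$ by $K$-additivity, so $h(v)\approx_{K+1}|v|$. If $u$ is the parent of $v$, set $\ell(uv)=h(v)-h(u)$. This lies between $0$ and $\lceil\rho(u,v)\rceil$, because $h(v)=\max\{h(u),\lceil|v|\rceil\}$ and $|v|\leqslant h(u)+\rho(u,v)$.

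Now let $u,v\in V$ be arbitrary, and let $m$ be the vertex common to $[o,u]$, $[o,v]$, and $[u,v]$. The edge lengths telescope along $[m,u]$ and $[m,v]$, so
\begin{align*}
d_\ell(u,v)=h(u)+h(v)-2h(m) & \approx_{2K+2}(|u|-|m|)+(|v|-|m|)
\\ & \approx_{2K}\rho(u,m)+\rho(m,v)
\\ & \approx_{K}\rho(u,v).
\end{align*}
The first estimate holds as $h-|\cdot|$ takes values in $[0,K+1]$. The other two are $K$-additivity at $m$, first along $[o,u]$ and $[o,v]$, and then along $[u,v]$.
\end{proof}

It remains to view the tree with these lengths as a simplicial tree.

\begin{thm}
\label{Main}
Let $(X,d)$ be a geodesic metric space. Then $X$ is a quasi-tree if and only if there exist a simplicial tree $\Gamma$, a constant $C'\geqslant 0$, and a $(1,C')$-quasi-isometry $f:X\to\Gamma$.
\end{thm}

\begin{proof}
The existence of $f$ makes $X$ a quasi-tree by definition. Conversely, let $X$ be quasi-isometric to a simplicial tree $T$. Take the $(L,C)$-quasi-isometry $g:V\to X$ from Remark~\ref{Inverse}, take $\rho$ and $K$ from Lemma~\ref{Additive}, and take $\ell$ from Proposition~\ref{Lengths}.

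Replace each edge $e$ of $T$ by a path of $\ell(e)$ unit edges, contracting $e$ if $\ell(e)=0$. The result is a simplicial tree $\Gamma$, and the natural map $\pi:V\to\Gamma$ satisfies $d_\Gamma(\pi(u),\pi(v))=d_\ell(u,v)$. For $x\in X$, pick $v_x\in V$ with $d(g(v_x),x)\leqslant C$, and set $f(x)=\pi(v_x)$. Then
\begin{equation*}
d_\Gamma(f(x),f(y))\approx_{5K+2}\rho(v_x,v_y)\approx_{2C}d(x,y).
\end{equation*}
Since $\ell\leqslant L+C+1$, each point of $\Gamma$ is within $L+C+1$ of some $\pi(v)$. For $x=g(v)$ we have $\rho(v,v_x)\leqslant C$, so $\pi(v)$ is within $5K+2+C$ of $f(x)$. Hence $f$ is a $(1,C')$-quasi-isometry with $C'=5K+2C+L+3$.
\end{proof}

\begin{rem}
The constant $C'$ depends only on the constants of the original quasi-isometry. Kerr's estimate is instead expressed through the bottleneck and hyperbolicity constants. Her proof, like that of \cite{GP}, also shows that the bottleneck property implies being a quasi-tree. Our argument starts from a tree, and so does not reprove that theorem of Manning.
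\end{rem}

The following example shows what the maximum is for.

\begin{exm}
Let $T$ be the ray with vertices $0,1,2,\ldots$, and let $g:V\to[0,\infty)$ take the successive values $0,2,1,3,2,4,3,\ldots$. Giving each edge $uv$ the length $\rho(u,v)$ would put the vertex $2k$ at distance $3k$ from the root, although $\rho(0,2k)=k$. The running maximum takes the values $0,2,2,3,3,4,4,\ldots$, so the backtracking is ignored and the errors do not accumulate.
\end{exm}

\section{Refinements of the approximation}

Kerr also proves versions of Theorem~\ref{Main} with extra conditions on the tree, or on the map. Both kinds follow quickly from the above.

\subsection{Countable and locally finite trees}

The first two cases below are \cite[Proposition~1.6]{Kerr}. The last is due to Manning for graphs \cite{Manning06}, and to Kerr in general.

\begin{cor}
\label{Classes}
Let $X$ be a geodesic metric space that is quasi-isometric to a simplicial tree $T$. If $T$ is countable, locally finite, of bounded valence, or isometric to $\mathbb{R}$, then $X$ is $(1,C')$-quasi-isometric to a simplicial tree with the same property, for some $C'\geqslant 0$.
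\end{cor}

\begin{proof}
Take $\Gamma$ and $\pi$ from the proof of Theorem~\ref{Main}. Each edge of $T$ is replaced by finitely many edges, so countability is preserved. If $\pi(u)=\pi(v)$, then $\rho(u,v)\leqslant 5K+2$, and so $d_T(u,v)\leqslant L(5K+2+C)$. The subtrees that we contract therefore have uniformly bounded diameter. Such contractions preserve the other three properties, and so does subdivision.
\end{proof}

\subsection{Uniform tree approximation}

Kerr's uniform tree approximation \cite[Proposition~1.8]{Kerr} requires a map that does not increase distances, and is isometric on geodesics from a basepoint. She obtains these properties from her construction, but they can also be arranged afterwards. Her statement follows by restricting the map below to a union of such geodesics.

\begin{cor}
\label{Uniform}
Let $(X,d)$ be a quasi-tree, and let $x_0\in X$. There exist a simplicial tree $(\Gamma',d')$, a map $F:X\to\Gamma'$, and a constant $D\geqslant 0$ such that:
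\begin{enumerate}[(1)]
\item $F$ is isometric on every geodesic starting at $x_0$.
\item $d(x,y)-D\leqslant d'(F(x),F(y))\leqslant d(x,y)$ for all $x,y\in X$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $(x,y)_z=\frac{1}{2}(d(z,x)+d(z,y)-d(x,y))$ for the Gromov product in any metric space. In a tree, this is the length of $[z,x]\cap[z,y]$. The map $f$ constructed in Theorem~\ref{Main} changes Gromov products by at most $N=\lceil\frac{3}{2}C'\rceil$. Form $\Gamma'$ by attaching a path of length $N$ to $\Gamma$ at the vertex $f(x_0)$, and call its other endpoint $p$. Then
\begin{equation*}
(x,y)_{x_0}\leqslant(f(x),f(y))_p\leqslant(x,y)_{x_0}+2N.
\end{equation*}
Taking $y=x$ shows that $[p,f(x)]$ contains a point at distance $d(x_0,x)$ from $p$, and we define $F(x)$ to be this point. Now
\begin{equation*}
(F(x),F(y))_p=\min\{d(x_0,x),\,d(x_0,y),\,(f(x),f(y))_p\},
\end{equation*}
which also lies between $(x,y)_{x_0}$ and $(x,y)_{x_0}+2N$. This gives (2) with $D=4N$. If $x$ and $y$ lie on a geodesic starting at $x_0$, then $d'(F(x),F(y))\geqslant|d(x_0,x)-d(x_0,y)|=d(x,y)$, which together with (2) gives (1).
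\end{proof}

\begin{thebibliography}{CDNRV12}

\bibitem[BBF15]{BBF}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara.
Constructing group actions on quasi-trees and applications to mapping class groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

\bibitem[BCD99]{BCD}
A.~Brandst\"adt, V.~Chepoi, and F.~Dragan.
Distance approximating trees for chordal and dually chordal graphs.
\emph{J. Algorithms}, 30:166--184, 1999.

\bibitem[BS24]{BS}
E.~Berger and P.~Seymour.
Bounded-diameter tree-decompositions.
\emph{Combinatorica}, 44:659--674, 2024. Numbering as in arXiv:2306.13282.

\bibitem[CD00]{CD}
V.~Chepoi and F.~Dragan.
A note on distance approximating trees in graphs.
\emph{European J. Combin.}, 21:761--766, 2000.

\bibitem[CDNRV12]{CDNRV}
V.~Chepoi, F.~F. Dragan, I.~Newman, Y.~Rabinovich, and Y.~Vax\`es.
Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs.
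\emph{Discrete Comput. Geom.}, 47:187--214, 2012. Numbering as in arXiv:1007.0489.

\bibitem[GP25]{GP}
A.~Georgakopoulos and P.~Papasoglu.
Graph minors and metric spaces.
\emph{Combinatorica}, 45:Paper No.~33, 2025.

\bibitem[Gro87]{Gromov}
M.~Gromov.
Hyperbolic groups.
In \emph{Essays in Group Theory}, pages 75--263. Springer, 1987.

\bibitem[Ker23]{Kerr}
A.~Kerr.
Tree approximation in quasi-trees.
\emph{Groups Geom. Dyn.}, 17:1193--1233, 2023. arXiv:2012.10741.

\bibitem[Man05]{Manning05}
J.~F. Manning.
Geometry of pseudocharacters.
\emph{Geom. Topol.}, 9:1147--1185, 2005.

\bibitem[Man06]{Manning06}
J.~F. Manning.
Quasi-actions on trees and property (QFA).
\emph{J. London Math. Soc.}, 73:84--108, 2006.

\bibitem[NSS25]{NSS}
T.~Nguyen, A.~Scott, and P.~Seymour.
Asymptotic structure. II. Path-width and additive quasi-isometry.
arXiv:2509.09031, 2025.

\bibitem[PS26]{PS}
P.~Papasoglu and E.~Swenson.
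Additive quasi-isometries and cacti.
arXiv:2609.15917, 2026.

\end{thebibliography}

\end{document}
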